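\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\ddb}{i\partial\bar\partial}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{On support curves and hyperconvexity of semianalytic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a bounded pseudoconvex domain in $\C^2$ whose boundary has
arbitrary real-analytic singularities is hyperconvex if and only if it has no
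support curve, that is, no punctured holomorphic disc in the domain ends at a
boundary point. Both conditions are equivalent to completeness of the Bergman
metric. In this class, then, the phenomenon seen in the Hartogs triangle is the
only obstruction to a bounded plurisubharmonic exhaustion. As an application,
we determine which sides of a singular Levi-flat hypersurface are hyperconvex.
\end{abstract}

\maketitle

\section{Introduction}

A bounded domain $\Omega\subset\C^n$ is \emph{hyperconvex} if it carries a
negative plurisubharmonic (psh) function that tends to $0$ at the boundary.
Hyperconvex domains are the natural setting of pluripotential theory. They are
pseudoconvex, and the converse holds when the boundary is smooth. It fails for
very simple singular boundaries.

Consider the Hartogs triangle $\{|w|<|z|<1\}$, which lies on one side of the
Levi-flat cone $|z|=|w|$. It contains the punctured disc $\{w=0,\ 0<|z|<1\}$. A
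negative subharmonic function on that disc extends over the puncture, so it
cannot tend to $0$ there. Lebl and Mernik~\cite{LM} showed that such curves
characterize the Segre-degenerate points of Levi-flat hypersurfaces; see also
\cite{PSS,SS}. Adapting their term, we call a holomorphic map
$\gamma\colon\D\to\C^n$ a \emph{support curve} of $\Omega$ if
$\gamma(0)\in\partial\Omega$ and $\gamma(\D\setminus\{0\})\subset\Omega$.

Hyperconvexity of bounded pseudoconvex domains was proved for $C^2$ boundaries
by Diederich--Forn\ae ss~\cite{DF}, for $C^1$ boundaries by
Kerzman--Rosay~\cite{KR}, for Lipschitz boundaries by Demailly~\cite{De}, for
H\"older boundaries by Chen~\cite{Ch}, and recently for continuous boundaries,
see Wang--Yang~\cite{WY}. In all of these the boundary is locally a graph, so no
obstruction appears. Hyperconvexity implies completeness of the Bergman metric
\cite{BP,He}, and the problem of deciding which domains are Bergman complete goes
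back to Kobayashi~\cite{Ko}. Zwonek~\cite{Zw} solved it for Reinhardt domains.

With the triangle in mind, one asks whether support curves are the only
obstruction that real-analytic singularities can create. We prove that they are
in dimension two. A domain is \emph{semianalytic} if near each point of its
closure it is a finite Boolean combination of sets given by real-analytic
inequalities. Slits, horns, cusps and self-intersections of the boundary are all
allowed.

\begin{thm}\label{thm:main}
Let $\Omega\subset\C^2$ be a bounded pseudoconvex semianalytic domain. The
following are equivalent:
\begin{enumerate}
\item $\Omega$ has no support curve,
\item every holomorphic map $\D\setminus\{0\}\to\Omega$ extends to a holomorphic
map $\D\to\Omega$,
\item $\Omega$ is hyperconvex, and
\item the Bergman metric of $\Omega$ is complete.
\end{enumerate}
\end{thm}

The substance is (1)$\Rightarrow$(3). Condition (2), studied in \cite{TT}, merely
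restates (1). Analyticity cannot be dropped: the Reinhardt domain
$\{|z|^{\sqrt2}<|w|<2|z|^{\sqrt2},\ |z|<1\}$ has no support curve and is not
hyperconvex (compare \cite{Zw}).

\begin{cor}\label{cor:levi}
Let $H$ be a singular real-analytic Levi-flat hypersurface in a neighborhood of a
closed ball $\overline B\subset\C^2$, with $B\setminus H$ pseudoconvex. A
component of $B\setminus H$ is hyperconvex if and only if it contains no support
curve of $H$. If $H$ is irreducible at each of its points, then all components
are hyperconvex if and only if $H$ has no Segre-degenerate point in $B$.
\end{cor}

We do not know whether Theorem~\ref{thm:main} holds for $n\ge3$. One step of the
proof does give a criterion in every dimension. Recall that a real submanifold
$M$ is \emph{generic} if $TM+iTM=\C^n$ at each point.

\begin{prop}\label{prop:generic}
A bounded pseudoconvex domain in $\C^n$ is hyperconvex if its boundary has a
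Whitney stratification with generic strata.
\end{prop}

Holomorphic blow-ups do not resolve real-analytic singularities. We show that
finitely many of them nevertheless reach charts in which the normals to the
boundary fill no complex line. That gives a gradient estimate for the distance to
the boundary in each chart. The absence of support curves gives a similar
estimate for a monomial vanishing on the exceptional divisor. These estimates
are then assembled into bounded psh functions.

Section~\ref{sec:prelim} sets up notation and a way to patch gradient estimates.
Section~\ref{sec:dist} treats the distance to the boundary and proves
Proposition~\ref{prop:generic}. Section~\ref{sec:blow} contains the geometry, and
Section~\ref{sec:hyp} proves (1)$\Rightarrow$(3). The remaining statements are
proved in Section~\ref{sec:appl}.

\section{Preliminaries}\label{sec:prelim}

Let $\Omega$ be as in Theorem~\ref{thm:main}, let $\delta$ be the distance to its
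complement, and let $u=-\log\delta$, which is psh. We work at a boundary point,
taken to be $0$, and put $\omega=\Omega\cap B$ for a small ball $B$ about $0$.
Let
\[
\ell=-\log|z|,\qquad S=\ell-\sum_{j=1}^J\log|f_j| ,
\]
where the $f_j\in\sO_0$ define distinct irreducible curves through $0$ and
$|f_j|\le1$ on $B$. We may assume $1\le\ell\le\min(u,S)$ on $\omega$. Note that
$-S$ is psh. We will shrink $B$ and lengthen the list $f_j$ finitely many times,
which preserves all the properties defined below. The letters $c,C$ denote
positive constants, and ``off a curve'' means outside a proper analytic subset
of $B$.

\subsection{Definable sets}

\emph{Definable} means globally subanalytic. We use freely cell decomposition,
definable choice, curve selection, Puiseux expansions, the \L ojasiewicz
inequality and Hardt triviality, see \cite{DM}. We also need the following.
\begin{enumerate}
\item[(D1)] A definable function of $(r_1,r_2)$ is, on each cell of a finite cell
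decomposition, comparable in absolute value to $a(r_1)|r_2-\theta(r_1)|^q$, with
$a,\theta$ definable and $q$ rational \cite{LR}.
\item[(D2)] A Hausdorff limit of members of a definable family of compact sets is
definable \cite{LS}.
\item[(D3)] Given a definable family of sets and finitely many continuous
definable functions on it, two points in one component of a member can be joined
in that member by a definable path on which these functions have a uniformly
bounded number of intervals of monotonicity. This follows from Hardt triviality.
\end{enumerate}

Fix a definable Whitney stratification of $\partial\Omega$. A $(1,0)$-covector
$n$ at $a\in\partial\Omega$ is a \emph{conormal} if $\Re n$ vanishes on the
tangent space of the stratum through $a$. By Whitney's condition (a), the set of
conormals is closed. Fix also a real-analytic $\rho\not\equiv0$ near $0$ that
vanishes on $\partial\Omega$.

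\subsection{Controlled functions}

Write $|\partial\varphi|^2=i\partial\varphi\wedge\bar\partial\varphi$. For $w$
psh, let $\sL w$ be the absolutely continuous part of $\ddb w$. The notion of
control below is a weak relative of McNeal's self-bounded gradient \cite{Mc}.

\begin{defn}
Let $\sP$ be the set of psh functions $w$ on $\omega$, locally Lipschitz off a
curve, such that
\[
|w|\le Cu\quad\text{and}\quad|w-au|\le CS
\]
for some $a\ge0$, called the \emph{weight}. A function $\varphi$ on an open set
$E\subset\omega$ is \emph{admissible of weight $a-a'$} if it agrees on $E$ with
$w-w'$, where $w,w'\in\sP$ have weights $a,a'$. It is \emph{controlled} on $E$ if
$|\partial\varphi|^2\le\sL W$ almost everywhere on $E$ for some $W\in\sP$.
\end{defn}

The class $\sP$ is a convex cone containing $u$. It is closed under
$\max(w,w')$ and $\log(e^w+e^{w'})$. Suppose $w\le au+C$ is psh on $\omega$ and
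locally Lipschitz off a curve. Then $\max(w+Au,(a+A)u-AS,0)$ belongs to $\sP$,
with weight $a+A$. Hence
\begin{equation}\label{eq:trunc}
w\text{ is admissible of weight }a\text{ wherever }w\ge au-A\min(u,S).
\end{equation}

A \emph{cutoff} is a function $\chi\colon\omega\to[0,1]$ that, off a curve, is
locally Lipschitz and satisfies $|\partial\chi|^2\pm\ddb\chi\le\ddb w_\chi$ for
some $w_\chi\in\sP$. Products of cutoffs are cutoffs.

\begin{lemma}\label{lem:cutoff}
\leavevmode
\begin{enumerate}
\item If $X$ is obtained by finitely many point blow-ups over $0$, then every
smooth function $X\to[0,1]$ is a cutoff.
\item Let $\varphi=w-w'$ with $w,w'\in\sP$. If $\kappa\colon\R\to[0,1]$ is smooth
and $\kappa'$ has compact support, then $\kappa(\varphi)$ is a cutoff. Moreover,
$\varphi$ is controlled on $\{|\varphi|<A\}$ for every $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), $X$ is the blow-up of an ideal $(g_1,\dots,g_m)$ with zero set $\{0\}$.
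The function $|z|^2+\log\sum|g_j|^2$ lies in $\sP$, and its Levi form extends to
a K\"ahler form on $X$. For (2), put $\sigma=e^\varphi/(1+e^\varphi)$ and use
\[
\ddb\log(e^w+e^{w'})=\sigma\,\ddb w+(1-\sigma)\,\ddb w'
+\sigma(1-\sigma)|\partial\varphi|^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:patch}
Let $\chi$ be a cutoff supported in an open set $E\subset\omega$, and let
$w\in\sP$. Suppose that on $E$, off a curve, $b$ is bounded and locally Lipschitz
and $w+b$ is psh. Then $|\partial b|^2+\sL(w+b)\le\sL W$ on the interior of
$\{\chi=1\}$ for some $W\in\sP$.

In particular, if a nonvanishing holomorphic function $g$ has a bounded
continuous argument on $E$ off a curve, then $\log|g|$ is controlled on the
interior of $\{\chi=1\}$.
\end{lemma}

\begin{proof}
Off a curve, the Cauchy--Schwarz inequality gives
\[
\ddb(\chi^2e^b)\ge\chi^2e^b\bigl(\tfrac12|\partial b|^2+\ddb(w+b)\bigr)
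-C\,\ddb(w+w_\chi).
\]
So $\chi^2e^b+C(w+w_\chi)$ is psh there. It is locally bounded, so it extends to
an element of $\sP$, and a multiple of it will do. For the last statement take
$w=0$ and $b=\arg g$.
\end{proof}

\section{Distance to the Boundary}\label{sec:dist}

The next lemma holds in every dimension. Taking maxima over a pseudoconcave set
is an idea of Oka, developed by S\l odkowski~\cite{Sl}. We identify conormals
with normal vectors.

\begin{lemma}\label{lem:hopf}
Let $\Lambda=-\Lambda\subset\C^n$ be a closed real cone containing no complex
line. Let $D\subset\C^n$ be open, let $e^{-\psi}$ be the distance to its
complement, and let $E\subset D$ be open. Suppose that in the ball of radius
$3e^{-\psi(z)}$ about each $z\in E$, the set $D$ is pseudoconvex and $\partial D$
is a union of $C^1$ manifolds whose normals lie in $\Lambda$. Then there are
$\eta>0$ and a locally Lipschitz $\psi'$ on $E$ such that $\psi'-\psi$ is bounded
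and $-e^{-\eta\psi'}$ is psh.
\end{lemma}

\begin{proof}
Let $\partial_\theta$ generate the action $w\mapsto e^{i\theta}w$ on the unit
sphere. Choose a smooth $\beta\ge0$ on the sphere that vanishes near $\Lambda$
and has positive mean $\bar\beta$ on every orbit. Then
$\partial_\theta^2F=1-\beta/\bar\beta$ has a smooth solution $F$. For small
$\epsilon>0$ put
\[
G(w)=-\log|w|+\epsilon F(w/|w|),\qquad \psi'(z)=\max_{a\notin D}G(a-z).
\]
Then $\psi'-\psi$ is bounded. The maximum is attained at some $a\in\partial D$
with $|a-z|\le2e^{-\psi(z)}$. For $w=a-z$, the gradient of $G$ at $w$ lies in
$\Lambda$, so $w/|w|$ is within $O(\epsilon)$ of $\Lambda$. Hence, at
$\lambda=1$, the function $\lambda\mapsto G(\lambda w)$ has Laplacian $\epsilon$
and squared gradient at most $2$. With $\eta=\epsilon/4$ and $g=-e^{-\eta G}$,
the function $g(\lambda w)$ is therefore strictly subharmonic near $\lambda=1$.

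Suppose $v=-e^{-\eta\psi'}$ is not psh. Then there are $z\in E$, a vector $\xi$,
a polynomial $q$ and $c>0$ such that $v(z+\zeta\xi)-\Re q(\zeta)+c|\zeta|^2$ has
the local maximum $0$ at $\zeta=0$. Take $w$ as above for this $z$. The function
\[
r(\zeta,\lambda)=g(\lambda w)-\Re q(\zeta)+c|\zeta|^2
\]
is strictly psh near $(0,1)$ and vanishes there with nonzero gradient. Near
$(0,1)$, the set $\{(\zeta,\lambda):z+\zeta\xi+\lambda w\in D\}$ is pseudoconvex
and contains $\{r>0\}$. By the Kontinuit\"atssatz it contains $(0,1)$. But
$z+w\notin D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
The normal space of a generic stratum at a point $p$ contains no complex line,
and neither does a small closed conic neighborhood $\Lambda$ of it. By Whitney's
condition (a), all normals near $p$ lie in $\Lambda$. Lemma~\ref{lem:hopf} shows
that the domain is locally hyperconvex, and so it is hyperconvex by \cite{KR}.
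\end{proof}

We return to $\Omega\subset\C^2$. Let $q$ be a point over $0$ in an iterated
point blow-up. Let $(x,y)$ be coordinates centered at $q$ that are meromorphic
functions on $B$, with $\{x=0\}$ exceptional. We use two kinds of \emph{charts}.
\begin{itemize}
\item $s=(\log x,\log y)$, when $\{y=0\}$ is exceptional, or when $\{x=0\}$ is
the whole exceptional divisor near $q$ and $y=f_j/x^m$.
\item $s=(\log x,y)$, when $\{x=0\}$ is the whole exceptional divisor near $q$.
\end{itemize}
Put $\ell_1=-\log|x|$. Put $\ell_2=-\log|y|$ in the first kind and $\ell_2=0$ in
the second. Near $q$ we have $\ell_1\le C\ell$ and $\ell_2\le CS$. Fix a small
$\tau_0>0$. Near $q$ define the \emph{depth} $\psi$ by letting $e^{-\psi}$ be the
smaller of $\tau_0$ and the distance, in the coordinates $s$, to the complement
of $\Omega$. The map $s\mapsto z$ has bounded derivative and Jacobian at least
$e^{-C(\ell_1+\ell_2)}$, so
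\begin{equation}\label{eq:compare}
\psi-C\le u\le\psi+C(\ell_1+\ell_2).
\end{equation}

\begin{lemma}\label{lem:adm}
Near $q$, the function $\psi$ is admissible of weight $1$ and $\ell_1$ is
admissible of weight $0$. For every $A$, some admissible function of weight $0$
equals $\ell_2$ where $\ell_2\le Au$ and is at least $Au$ elsewhere.
\end{lemma}

\begin{proof}
If the strict transform of a curve $\{g=0\}$ misses $q$, then $\log|g|\ge-C\ell$
near $q$, and \eqref{eq:trunc} applies to $\log|g|$ with $a=0$. This covers the
numerator and denominator of $x$, and those of $y$ when $\{y=0\}$ is exceptional.
If $y=f_j/x^m$, apply \eqref{eq:trunc} to $\max(\log|f_j|+A'u,0)$ with $A'$
large.

The vector fields $\xi_k=\partial/\partial s_k$ commute and are meromorphic on a
ball $B'\Supset B$. Let $P$, with $|P|\le1$, be their least common denominator.
The $\xi_k$ are holomorphic near $q$, so the strict transform of $\{P=0\}$ misses
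$q$. On the Stein manifold $M=(\Omega\cap B')\setminus\{P=0\}$, let $\tau(z)$ be
the largest number $\le\tau_0$ such that $\exp(t_1\xi_1+t_2\xi_2)z$ is defined in
$M$ for $|t|<\tau(z)$.

Up to the truncation, $\tau$ is the Hartogs radius of the series
$\sum t^\alpha\xi^\alpha\iota(z)/\alpha!$, where $\iota$ is a proper holomorphic
embedding of $M$. So $-\log\tau$ is psh. It is locally Lipschitz where
$\xi_1\wedge\xi_2\ne0$, and it equals $\psi$ near $q$. For $z\in\omega$, the flow
has speed at most $C/|P(z)|$ on the ball of radius $c\min(\delta(z),|P(z)|)$
about $z$. Thus $\tau\ge c|P|^2\delta$, and $-\log\tau+2\log|P|$ extends to a psh
function on $\omega$ bounded by $u+C$. By \eqref{eq:compare} and $\psi\ge0$,
statement \eqref{eq:trunc} applies to it near $q$ with $a=1$.
\end{proof}

\begin{lemma}\label{lem:depth}
Let $E\subset\{e^{-\psi}<\tau_0\}$ be an open set near $q$ on which the
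hypotheses of Lemma~\ref{lem:hopf} hold in the coordinates $s$. If $\chi$ is a
cutoff supported in $E$, then $\psi$ is controlled on the interior of
$\{\chi=1\}$.
\end{lemma}

\begin{proof}
The function $\psi'$ of Lemma~\ref{lem:hopf} does not depend on the branches of
the logarithms, and $\ddb\psi'\ge\eta|\partial\psi'|^2$. Write $\psi=w-w'$ with
$w,w'\in\sP$, and put $b=\psi'-\psi$. Then $w+b=w'+\psi'$ is psh.
Lemma~\ref{lem:patch} controls both $b$ and $\psi'$, and hence $\psi$.
\end{proof}

\section{Support Curves and Blow-ups}\label{sec:blow}

\begin{defn}
An open set $E\subset\omega$ is \emph{good} if it carries two admissible
controlled functions: one of weight $1$, and one, $L$, with $L\ge cu$.
\end{defn}

The first function will always be a depth $\psi$. Throughout this section,
$\Omega$ has no support curve. Our goal is the following.

\begin{prop}\label{prop:cover}
The ball $B$ and the $f_j$ can be chosen so that:
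\begin{enumerate}
\item finitely many good sets cover $\omega$ up to a null set, and
\item for large $A$, each set $R_j=\{z\in\omega:-\log|f_j|>Au\}$ carries a
holomorphic function $x$ with bounded continuous argument and
$c\ell\le-\log|x|\le C\ell$.
\end{enumerate}
\end{prop}

Call a point over $0$ in an iterated blow-up \emph{covered} if, for some choice
of $B$ and the $f_j$, finitely many good sets cover $\omega$ near that point up
to a null set. If a point is not covered, then by compactness neither is some
point of the curve obtained by blowing it up. So for (1) it suffices to consider
a sequence $q_0=0,q_1,q_2,\dots$, with $q_{k+1}$ on the curve obtained by blowing
up $q_k$, and to show that some $q_k$ is covered. This is the classical
compactness argument of Zariski and Hironaka. See \cite{FJ} for the
classification of such sequences.

Call the sequence \emph{toric} if either all $q_k$ lie on the strict transforms
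of an irreducible curve $\{f=0\}$, or all but finitely many $q_k$ are double
points of the exceptional divisor.

\subsection{Toric sequences}

For a toric sequence there is a chart $s=(\log x,\log y)$ at some $q_k$ such that
all later points are double points of the total transform of $\{xy=0\}$. In the
first case we add $f$ to the list $f_j$ to obtain it. Put $r=(|x|,|y|)$. The
neighborhoods of the later points have a basis of sets
\[
V=\{r^m<\epsilon\ \text{for all}\ m\in I\},
\]
where $I$ is a finite set of positive elements for a fixed total order on $\Z^2$.
After increasing $k$ and possibly exchanging $x$ and $y$, there are two cases.
\begin{itemize}
\item \emph{Irrational:} $\ell_2/\ell_1$ tends to an irrational number as $V$
shrinks. Both axes are exceptional.
\item \emph{Lexicographic:} the sets $\{r_1<\epsilon,\ r_2<r_1^N\}$ form a basis.
\end{itemize}
In both cases each nonconstant monomial in $r$ with rational exponents tends to
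$0$ or $\infty$ as $V$ shrinks. So, by (D1), a definable function of $r$ is, on
some $V$, either zero or comparable to a monomial. In particular, a definable set
of values of $r$ either contains or misses some $V$. We shrink $V$ without
further comment.

\begin{lemma}\label{lem:toric1}
The depth $\psi$ is controlled on $V\cap\omega$.
\end{lemma}

\begin{proof}
We claim that all conormals $n_1ds_1+n_2ds_2$ over $V$ satisfy
$|\Re n|\le|n|/2$. Otherwise there is a violating conormal over every $r$ in some
$V$. Choose its base point definably, as $s=\log r+i\theta(r)$ with $\theta$
bounded. We may assume that $\theta$ is $C^1$ and that these points lie in one
stratum. Each $r_k\partial\theta/\partial r_k$ tends to $0$ as $V$ shrinks.
Indeed, otherwise one of its components would be bounded away from $0$ on $V$,
while $V$ contains arbitrarily long segments in the direction of $\log r_k$. As
$\Re(n\cdot ds)$ vanishes on the chosen surface, $|\Re n|=o(|n|)$, a
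contradiction.

The cone $\{|\Re n|\le|n|/2\}$ contains no complex line. Use
Lemma~\ref{lem:depth} where $\psi$ is large, with a product of the cutoffs of
Lemma~\ref{lem:cutoff}. Use Lemma~\ref{lem:cutoff}(2) where $\psi$ is bounded.
\end{proof}

Let $K_r\subset(\R/2\pi\Z)^2$ be the set of arguments of the points outside
$\Omega$ with moduli $r$. If $K_r$ were empty on some $V$, a monomial curve would
be a support curve. So $K_r\neq\emptyset$ on $V$.

In the irrational case, $K_r$ has a Hausdorff limit $K^\infty$ as $V$ shrinks,
since being $\epsilon$-close to a given finite set is a definable condition on
$r$. The limit is definable by (D2). In the lexicographic case, let
$K^\infty=\lim_{r_2\to0}K_r$. It depends definably on $r_1$, and continuously for
small $r_1$. In both cases the Hausdorff distance from $K_r$ to $K^\infty$ is
zero or comparable to a monomial. Hence there is $\alpha\in(0,1/2)$ with
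\begin{equation}\label{eq:haus}
d_H(K_r,K^\infty)\le r_2^{2\alpha}\quad\text{on }V .
\end{equation}

Let $\Omega^\infty$ be the set of $(x,y)$ whose argument is not in $K^\infty$. It
lies in $(\C^*)^2$ in the irrational case and in $\{0<|x|<\epsilon\}\times\C^*$
in the lexicographic case. In the coordinates $s$ it is a limit of real
translates of $\Omega$, with locally uniform convergence of the distance
functions. So it is pseudoconvex. It has finitely many components.

\begin{lemma}\label{lem:toric2}
Each component $Y$ of $\Omega^\infty$ is of one of two types.
\begin{enumerate}
\item[(i)] Some monomial $g=x^ay^b$ with $-\log|g|\ge c(\ell_1+\ell_2)$ on $V$
has a bounded continuous argument on $Y$, and $\ell_2\le Cu$ on
$Y\cap V\cap\omega$.
\item[(ii)] The order is lexicographic, $Y=D\times\C^*$, and $x$ has a bounded
continuous argument on $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
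A continuous argument of a monomial on a definable set is bounded, because
preimages of half-planes have finitely many components. Let $\Gamma\subset\Z^2$
be the group of winding numbers of $(x,y)$ along loops in $Y$.

In the irrational case, Bochner's tube theorem shows that $Y$ lifts to a tube
over a convex set, and this set is invariant under $2\pi\Gamma$. As
$K^\infty\ne\emptyset$, the rank of $\Gamma$ is at most one. Take $(a,b)$
orthogonal to $\Gamma$ and positive for the order. Here $\ell_2\le C\ell\le Cu$.

In the lexicographic case we follow Kiselman~\cite{Ki}. The fiber of
$\Omega^\infty$ over $x$ is described by an open set of angles $\theta\in\R$. Let
$\theta<\theta'$ belong to the fiber over $x_0$. For $x$ in a small disc about
$x_0$, let $\beta(x)$ be the upper end of the interval containing $\theta$. By
pseudoconvexity, $\beta$ is superharmonic or identically $+\infty$. It omits an
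interval about $\theta'$. So the open set $\{\beta>\theta'\}$ has no boundary
point in the disc. Otherwise a round disc inside it would touch its boundary, and
a round disc is not thin at its boundary points. Therefore, whether $\theta$ and
$\theta'$ lie in the same interval is locally independent of $x$.

Taking $\theta'=\theta+2\pi$, we see that either all fibers of $Y$ are $\C^*$, or
all are unions of sectors. By Hardt triviality, for small $\epsilon$ the set $Y$
deformation retracts onto its part over one circle $|x|=r_1$. In the first case
this part lies over a proper arc, as $K^\infty\neq\emptyset$, and (ii) follows.

In the second case, the space of sectors over the circle is Hausdorff by what we
just proved. It is a connected one-dimensional manifold immersed in the circle,
so it is an interval or a finite covering. The sectors are contractible. Hence
$\Gamma$ is zero or is generated by some $(k,l)$ with $k>0$. Take $g=y$ or
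$g=y^kx^{-l}$, respectively. Finally, the circle through a point of $Y$ on which
only $\arg y$ varies meets the complement of $\Omega^\infty$. By \eqref{eq:haus},
$\delta\le Cr_2^{2\alpha}$ at that point, so $\ell_2\le Cu$.
\end{proof}

\begin{lemma}\label{lem:toric3}
A toric sequence contains a covered point. Moreover, the conclusion of
Proposition~\ref{prop:cover}(2) holds near $0$ for every irreducible $f$.
\end{lemma}

\begin{proof}
On $V$ we have $\ell_1\le C\ell_2$. So the part of $V\cap\omega$ where
$\psi>\alpha\ell_2$ is good with $L=\psi$, by \eqref{eq:compare}.

Now consider points with $\psi<\alpha\ell_2+2$. By \eqref{eq:haus} they lie in
$\Omega^\infty$, at $s$-distance at least $e^{-\psi}/2$ from its complement. By
Lemmas~\ref{lem:cutoff} and~\ref{lem:adm}, there is a cutoff supported in this
region that equals $1$ on $E=\{\psi<\alpha\ell_2+1\}$ within a smaller $V$. By
Lemma~\ref{lem:patch}, $\log|g|$ is controlled on $E\cap Y$ for $Y$ of type (i),
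and $\ell_1$ is controlled on $E\cap Y$ for $Y$ of type (ii). For type (i),
$E\cap Y$ is good with $L=\psi-\log|g|$.

For type (ii) take $L=\psi+\ell_1$. We must show that $u\le CL$. Let
$(x_0,y_0)\in E\cap Y$, and let $e_0$ be the value of $e^{-\psi}/4$ there. By
\eqref{eq:haus}, for a fixed large $N$ the domain $\Omega$ contains
\[
\{|\log(x/x_0)|<e_0,\ \ 0<|y|<(e_0|x_0|)^N\}.
\]
As there is no support curve, $\{y=0\}$ is not exceptional and $\Omega$ contains
the full product, with $y=0$ included. If $|y_0|<\frac12(e_0|x_0|)^N$, this gives
$u\le CL$ directly. Otherwise $\ell_2\le CL$, and \eqref{eq:compare} applies.
Thus $V\cap\omega$ is covered, off a curve, by finitely many good sets.

For the last statement, use the sequence that follows $\{f=0\}$. Let $A$ be
large. Near $0$, the set $R=\{-\log|f|>Au\}$ lies in $\{|f|<|z|^A\}$, and hence
in $V$. On $R$ we have $\ell_2\ge(A-C)u$. So $R\setminus\{y=0\}$ lies in $E$ and
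meets only components of type (ii). If $(x,0)\in R$, then $\{x\}\times\C^*$ lies
in such a component too. Hence $x$ has a bounded continuous argument on $R$, and
$\ell_1$ is comparable to $\ell$.
\end{proof}

\subsection{The remaining sequences}

Suppose the sequence is not toric. Then infinitely many $q_k$ are smooth points
of the exceptional divisor. We call them \emph{free}. At a free point we use
coordinates $(x,y)$ in which the divisor is $\{x=0\}$, and we write
$x=te^{i\vartheta}$.

\begin{lemma}\label{lem:slab}
At every sufficiently late free point, $\rho=t^wR(t,\vartheta,y)$ with $R$
real-analytic and $R(0,\cdot,0)\not\equiv0$.
\end{lemma}

\begin{proof}
At all late free points, a nonzero $f\in\sO_0$ is a unit times a power of $x$.
The ratios of these exponents stabilize and define a real valuation $\nu$, finite
on nonzero germs. If $\nu(f)=\nu(g)$, then $\nu(f-\lambda g)>\nu(f)$ for some
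$\lambda\in\C$. The ideals $I_\mu=\{\nu\ge\mu\}$ have finite codimension. So
there are germs $p_1,p_2,\dots$ with distinct values such that those of value
less than $\mu$ form a basis of $\sO_0/I_\mu$. Modulo $I_\mu$ in the first
variable and $\overline{I_\mu}$ in the second,
\[
\rho(z,\bar\zeta)\equiv\sum c_{jk}\,p_j(z)\overline{p_k(\zeta)},
\]
with $c_{jk}$ independent of $\mu$.

The coefficient functionals of the $p_j$ are finite combinations of Taylor
coefficients, and they separate the points of $\sO_0$. Applying them in one
variable at a time shows that some $c_{jk}$ is nonzero. Take $\mu$ larger than
the least $\nu(p_j)+\nu(p_k)$ with $c_{jk}\ne0$. At a late free point, the terms
of lowest order in $t$ come exactly from the pairs attaining this least sum.
Distinct such pairs have distinct differences $\nu(p_j)-\nu(p_k)$, and therefore
contribute distinct frequencies in $\vartheta$.
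\end{proof}

Fix one such point and its coordinates $(x,y)$. Since the sequence is not toric,
Newton's algorithm produces an infinite series $\sum a_jx^{\beta_j}$, with
$a_j\neq0$ and rational exponents $0<\beta_1<\beta_2<\cdots$, that has the
following property. Let $\phi_N$ be the $N$th partial sum and $n_N$ the least
common denominator of its exponents. Then
\[
x^{1/n_N}\quad\text{and}\quad\eta_N=\frac{y-\phi_N(x)}{x^{\beta_N}}
\]
are coordinates centered at a later free point $q^N$ of the sequence.

Near $q^N$ we have $|y|\le Ct^{\beta_1}$. By Lemma~\ref{lem:slab},
$\partial\Omega$ lies there in finitely many \emph{slabs}
\begin{equation}\label{eq:slab}
|\vartheta-\vartheta_0|\le Ct^b,\qquad\vartheta_0\in\R/2\pi n_N\Z,
\end{equation}
where $b>0$ does not depend on $N$. To each slab attach the closed cone of all
limits of conormals $\kappa\,dx/x+e\,d\eta_N$, taken at points of the slab
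tending to $q^N$.

\begin{lemma}\label{lem:wild}
For large $N$, none of these cones contains a complex line.
\end{lemma}

\begin{proof}
By curve selection, each element of a cone is a limit along a definable arc in
$\partial\Omega$, parametrized by $t$. Along the arc, $t\vartheta'$ and
$t\eta_N'$ tend to $0$, so $\Re\kappa=0$ in the limit. The only possible complex
line is thus $\C\,d\eta_N$. Suppose it occurs for infinitely many $N$. For each
such $N$, one slab contains, for every phase $\theta$, an arc tending to $q^N$
with conormals tending to $e^{i\theta}d\eta_N$.

\emph{Case 1: $\beta_N\to\infty$.} Consider the set of boundary points whose
conormal space contains a complex line. Near $0$ it is a finite union of points,
arcs and connected pieces of complex curves. A definable arc ending at $0$ lies
in a germ of an analytic curve, and so does a connected complex curve containing
that arc. Hence some nonzero $F\in\sO_0$ vanishes on this set. For unit conormals
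$n,n'$ at points $a,a'$ near $0$, the \L ojasiewicz inequality now gives
\begin{equation}\label{eq:loj}
|F(a)|\min_\pm|n\pm n'|\le C\bigl(|a-a'|+|\det(n,n')|\bigr)^{\sigma}
\end{equation}
for some $\sigma>0$, since the left side vanishes whenever the right side does.

Let $m$ be the order of the zero of $R(0,\cdot,0)$ at $\vartheta_0$. It is
bounded independently of $N$. Take $m+1$ arcs whose phases are distinct modulo
$\pi$. The function $\vartheta\mapsto R(t,\vartheta,\phi_N(te^{i\vartheta}))$
tends to $R(0,\vartheta,0)$ with all derivatives, and it is $O(t^{\beta_N})$ at
the angles of these arcs. Its $m$th divided difference has a nonzero limit. So
two of the arcs, $a(t)$ and $a'(t)$, have angles differing by $O(t^{\beta_N/m})$.

Their conormals are complex multiples of
\[
dy-\bigl(x\phi_N'(x)+O(t^{\beta_N})\bigr)\,dx/x ,
\]
and the two factors have limiting phases that are distinct modulo $\pi$. The
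matrix that changes the frame $(dx/x,dy)$ to the standard frame of $\C^2$, its
inverse, and their derivatives are $O(t^{-C})$. So, for large $N$ and small $t$,
\[
|a-a'|+|\det(n,n')|\le t^{\beta_N/m-C},\qquad
\min_\pm|n\pm n'|\ge t^C,\qquad|F(a)|\ge t^C ,
\]
with $C$ independent of $N$. The last inequality holds because $\nu(F)<\infty$.
This contradicts \eqref{eq:loj}.

\emph{Case 2: the $\beta_N$ are bounded.} Fix $N$ so that
$\gamma_j=\beta_j-\beta_N<b$ for all $j$, and write $\eta=\eta_N$. Let $Z_t$ be
the set of quadruples $(a,n,a',n')$ as follows. The points
$a,a'\in\partial\Omega$ lie in the same slab at $q^N$, with $|x|=t$ and
$|\eta|\le\epsilon$. The covectors $n=\kappa\,dx/x+e\,d\eta$ and
$n'=\kappa'dx/x+e'd\eta$ are conormals at these points, with
\[
|\kappa|,|\kappa'|\le1,\qquad|e-1|\le\tfrac1{10},\qquad|e'-i|\le\tfrac1{10}.
\]
The $Z_t$ form a definable family of compact sets. Primes now denote the
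coordinates of $a'$. Along a definable path in $Z_t$ we have
$|\Re(e\,d\eta)|\le|d\vartheta|$ and $|\Re(e'd\eta')|\le|d\vartheta'|$, so
\begin{equation}\label{eq:path}
|d\eta|\le C\bigl(|d\vartheta|+|d\vartheta'|+|d(\eta-\eta')|\bigr).
\end{equation}

The set of local minima of $\mu=|\eta-\eta'|$ on $Z_t$ has a bounded number of
components, and $\mu$ is constant on each. Choose a point definably in each
component. For small $t$, the values of $\eta$ at these points are finitely many
Puiseux series $\zeta_k(t)$. Every component of a set $\{\mu\le\mu_0\}$ contains
a local minimum, and hence one of the chosen points. By (D3), \eqref{eq:slab} and
\eqref{eq:path}, every point of $Z_t$ therefore satisfies
\begin{equation}\label{eq:rigid}
\min_k|\eta-\zeta_k(t)|\le C(t^b+\mu).
\end{equation}

Let $M>N$ be an index at which the complex line occurs, in the slab at
$\vartheta_0$. Near $q^M$, the form $d\eta_M$ is a multiple of
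$d\eta+o(1)\,dx/x$. So there are two arcs in that slab, tending to $q^M$, with
conormals tending to $d\eta$ and $i\,d\eta$. They define a point of $Z_t$. By
\eqref{eq:slab}, on both arcs
\[
\eta=\sum_{N<j<M}a_je^{i\gamma_j\vartheta_0}t^{\gamma_j}+O(t^{\gamma_M}).
\]
Thus $\mu=O(t^{\gamma_M})$, and \eqref{eq:rigid} shows that some $\zeta_k$
contains all the exponents $\gamma_{N+1},\dots,\gamma_{M-1}$. For large $M$ this
is impossible, since a Puiseux series has finitely many exponents below $b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
By Lemma~\ref{lem:toric3}, it remains to show that a point $q^N$ as in
Lemma~\ref{lem:wild} is covered. Take a chart $s=(\log x,y)$ at $q^N$, where
$x,y$ now denote meromorphic coordinates centered there. Its coframe differs from
the one used above by a continuous invertible matrix. So near $q^N$ the boundary
lies in arbitrarily narrow sectors about finitely many values of $\arg x$. In
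each sector the conormals lie in a closed cone containing no complex line.

Fix a large $A$ and then a small neighborhood of $q^N$. There, $\{\psi>A\}$ lies
in disjoint narrow sectors. Lemma~\ref{lem:depth}, applied in each sector,
together with Lemma~\ref{lem:cutoff} shows that $\psi$ is controlled near $q^N$.

The function $x$ has a bounded continuous argument on $\{\psi>A\}$. Since
$\{y=0\}$ is not a support curve, it contains an arc outside $\Omega$ that tends
to $q^N$, along which $\arg x$ has a limit $\vartheta_*$. In a smaller
neighborhood, all points of $\Omega$ with $\arg x=\vartheta_*$ have $\psi>A+3$.
So $x$ has a bounded continuous argument on $\{\psi<A+3\}$ as well. Apply
Lemma~\ref{lem:patch} with cutoffs equal to $1$ on $\{\psi>A+1\}$ and on
$\{\psi<A+2\}$. It shows that $\ell_1$ is controlled near $q^N$. By
\eqref{eq:compare}, the part of $\omega$ near $q^N$ is good with
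$L=\psi+\ell_1$.
\end{proof}

\section{Hyperconvexity}\label{sec:hyp}

We prove (1)$\Rightarrow$(3) in Theorem~\ref{thm:main}. Fix an open ball
$B_0\Subset\Omega$. Let $h$ be the largest nonpositive psh function on $\Omega$
that is at most $-1$ on $B_0$. It suffices to show that
$h_*(q)=\liminf_{z\to q}h(z)$ vanishes on $\partial\Omega$. Suppose it does not.

For small $\epsilon>0$, the function $\epsilon|q|^2-h_*(q)$ attains its maximum
on $\partial\Omega$ at a point where $h_*<0$. Translate that point to $0$. Then
there is a real affine function $\lambda$ with $\lambda(0)<0$ such that
$v=h-\lambda$ satisfies
\begin{equation}\label{eq:v}
\liminf_{z\to q}v(z)\ge\epsilon|q|^2\quad(q\in\partial\Omega),\qquad
\liminf_{z\to0}v(z)=0 .
\end{equation}
Apply Proposition~\ref{prop:cover} at $0$, with $B$ so small that
$\lambda\le\lambda(0)/2$ on $B$. Call a set $E\subset\omega$ \emph{safe} if
$v\ge c>0$ on $E\cap\{u\ge T\}$ for some $T$. We will show that $\omega$ is safe,
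which contradicts \eqref{eq:v}.

\begin{lemma}\label{lem:comp}
Let $E$ be safe, possibly empty. For all large $T$, let $\Phi_T$ be psh on an
open set $D_T\subset\omega\cap\{u>T\}$. Suppose that the $\Phi_T$ are uniformly
bounded above, and that $\limsup\Phi_T\le0$ at all points of
$(\omega\cap\partial D_T)\setminus E$. Then there is $\eta>0$ such that
$v\ge\eta\Phi_T-o(1)$ uniformly on $D_T$ as $T\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:v}, $v\ge-\sigma_T$ on $\{u\ge T\}$ with $0\le\sigma_T\to0$. Also
$v\ge c$ on $(E\cup\partial B)\cap\{u\ge T\}$ for large $T$. So, for small
$\eta$, the function $\lambda+\eta\Phi_T-\sigma_T$ is negative on $D_T$, and its
upper limit is at most $h$ on $\Omega\cap\partial D_T$. Its maximum with $h$,
extended by $h$ outside $D_T$, is a competitor in the definition of $h$.
\end{proof}

We use the chain rule in the following form. If $w_j\in\sP$ and $F$ is smooth
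with nonnegative first derivatives at the values in question, then off a curve
\[
\ddb F(w)\ge\sum F_j\,\sL w_j+\sum F_{jk}\,i\partial w_j\wedge\bar\partial w_k .
\]
Curves are removable for locally bounded psh functions. So to show that $F(w)$ is
psh, it suffices to check that the right side is nonnegative almost everywhere.

\begin{lemma}\label{lem:step1}
The set $\{S\le\theta_0u\}$ is safe for some $\theta_0>0$.
\end{lemma}

\begin{proof}
Collect $u$ and the finitely many elements of $\sP$ that represent or control the
functions on the good sets. Adding $u$ and rescaling, we obtain
$w_1,\dots,w_m\in\sP$ of weight $1$ with this property: on each good set, some
$\psi=\sum c_jw_j$ with $\sum c_j=1$ satisfies
$|\partial\psi|^2\le C\sum\sL w_j$. On $D_T=\{u>T,\ S<\theta T\}$ put
\[
G=\frac1m\sum_jw_j+\frac AT\sum_{j<k}(w_j-w_k)^2 .
\]
Given $A$, choose $\theta$ small. Since $|w_j-u|\le CS$, we then have
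$|G-u|\le T/10$ on $D_T$, and the derivatives $\partial G/\partial w_j$ lie in
$[\frac1{2m},\frac2m]$. They sum to $1$, so $\partial G-\partial\psi$ is a
combination of the $\partial(w_j-w_k)$ with bounded coefficients. With
$Q=\sum_{j<k}|\partial(w_j-w_k)|^2$ we get
\[
|\partial G|^2\le C_0\Bigl(\sum\sL w_j+Q\Bigr),\qquad
\ddb G\ge\frac1{2m}\sum\sL w_j+\frac{2A}TQ ,
\]
where $C_0$ does not depend on $A$ or $T$. Take $A=2C_0$. For large $T$ we have
$G\,\ddb G\ge2|\partial G|^2$, so $-1/G$ is psh on $D_T$. The psh function
\[
\Phi_T=\frac9{10}-\frac TG-\frac S{\theta T}
\]
is at most $1$. Its upper limit is at most $0$ where $u=T$ or $S=\theta T$. It is
at least $1/2$ where $u=4T$ and $S\le\theta T/10$. Lemma~\ref{lem:comp}, with $E$
empty, gives the claim with $\theta_0=\theta/40$.
\end{proof}

\begin{lemma}\label{lem:step2}
The set $\{S\le Au\}$ is safe for every $A$.
\end{lemma}

\begin{proof}
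Add multiples of $u$ to the $w_j$ so that $u\le w_j\le Cu$, keeping $u$ in the
list. Let $G=(\sum w_j^2)^{1/2}$, so that $u\le G\le C_1u$. Let
$\alpha_j=\partial w_j-(w_j/G)\,\partial G$. Then
\[
\ddb G\ge c\sum\sL w_j+\frac1G\sum i\alpha_j\wedge\bar\alpha_j .
\]
On a good set, $L=\sum c_jw_j$ satisfies $L\ge cG$ and
$|\partial L|^2\le C\sum\sL w_j$. Also
$\partial L=(L/G)\,\partial G+\sum c_j\alpha_j$. Hence
$|\partial G|^2\le CG\,\ddb G$ on $\omega$, and $G^{1-\kappa}$ is psh for some
$\kappa\in(0,1)$.

Choose $M$ with $M^{1-\kappa}\ge C_1+2$. On $D_T=\{T<u<NT\}$, with $N>M$, put
\[
\Phi_T=(G/T)^{1-\kappa}-C_1-\frac S{AMT}.
\]
This psh function is bounded above uniformly in $T$, and it is at most $0$ where
$u=T$. Where $u=NT$ and $S>\theta_0u$, it is at most
$(C_1N)^{1-\kappa}-\theta_0N/(AM)$, which is negative for large $N$. It is at
least $1$ where $u=MT$ and $S\le Au$. Apply Lemma~\ref{lem:comp} with the safe
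set of Lemma~\ref{lem:step1}.
\end{proof}

It remains to treat the sets $R_j$ of Proposition~\ref{prop:cover}(2). For large
$A$ and small $B$, their closures in $\omega$ are disjoint, because the curves
$\{f_j=0\}$ are distinct. By Lemma~\ref{lem:step2}, the set
$E=\omega\setminus\bigcup R_j$ is safe. It contains $\omega\cap\partial R_j$ for
every $j$.

On $R_j$, the function $x$ has a bounded argument, so
$\Re x^a\ge|x|^a/2$ for a small $a>0$. Where $u=T$ we have $|x|\ge e^{-CT}$. So,
for a large constant $K_T$, the pluriharmonic function
\[
\Phi_T=1-K_T\Re x^a\quad\text{on}\quad D_T=R_j\cap\{u>T\}
\]
satisfies the hypotheses of Lemma~\ref{lem:comp}. For fixed $T$ it tends to $1$
as $z\to0$. Taking $T$ large gives $\liminf v>0$ as $z\to0$ in $R_j$. With
\eqref{eq:v}, this shows that $R_j$ is safe. Hence $\omega$ is safe, a
contradiction, and $\Omega$ is hyperconvex.\qed

\section{Applications}\label{sec:appl}

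\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Since $\Omega$ is bounded, (1) and (2) are equivalent by Riemann's extension
theorem. We have proved (1)$\Rightarrow$(3). Every bounded hyperconvex domain is
Bergman complete \cite{BP,He}, which gives (3)$\Rightarrow$(4).

For (4)$\Rightarrow$(1), let $\gamma$ be a support curve. By the \L ojasiewicz
inequality, $\delta(\gamma(t))\ge c|t|^N$ for small $t$. Evaluation at
$\gamma(t)$ is a holomorphic function of $t\ne0$ with values in the dual of the
Bergman space, and its norm is at most $C\delta(\gamma(t))^{-2}$. So it has at
worst a pole at $0$, and it equals $t^me(t)$ with $e$ holomorphic and $e(0)\ne0$.
The Bergman metric pulls back to $\ddb\log\|e(t)\|^2$, which is smooth at $0$.
Thus a radius of the disc maps to a path of finite Bergman length that tends to
$\partial\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:levi}]
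Each component of $B\setminus H$ is bounded, pseudoconvex and semianalytic. By
the maximum principle, none of its support curves ends on $\partial B$. So its
support curves are exactly the curves in it that meet $H$ at a single point, and
the first statement follows from Theorem~\ref{thm:main}. By
\cite[Theorem 1.1]{LM}, a Levi-flat hypersurface that is irreducible at $p$ has
such a curve through $p$ if and only if it is Segre-degenerate at $p$. This gives
the second statement.
\end{proof}

\end{document}
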